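# Convergence of generalized power series solutions of functional equations: a sharp Bruno-type condition and arbitrary leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study series with complex power exponents that formally satisfy an analytic differential, $q$-difference or Mahler equation, and strengthen the three convergence theorems of Gontsov and Goryuchkina. For $q$-difference equations, their Siegel-type condition on the roots of $(z-1)L(z)$, where $L$ is the characteristic polynomial, is replaced by a Bruno-type condition on the roots of $L$ alone. For Taylor series the new condition is also necessary, for every $L$. In all three cases the leading part of the linearized equation need not be a monomial in $x$. In particular, every generalized power series solution of a Mahler equation converges.

## 1. Introduction

A formal solution of a nonlinear functional equation may diverge, and one would like to decide its convergence from the linearization of the equation along it. We consider this question for

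$$F(x,y,\Delta y,\ldots,\Delta^ny)=0,\tag{1}$$

where $F(x,y_0,\ldots,y_n)\not\equiv0$ is holomorphic near $0\in\mathbb C^{n+2}$ and $\Delta$ is the differential, $q$-difference or Mahler operator:

$$\delta x^\lambda=\lambda x^\lambda,\qquad \sigma x^\lambda=q^\lambda x^\lambda,\qquad \mu x^\lambda=x^{\ell\lambda}.$$

Here $q\ne0,1$, a value of $\ln q$ is fixed, and $\ell\ge2$ is an integer. The formal solutions are *generalized power series*

$$\varphi=\sum_{\lambda\in E}c_\lambda x^\lambda,\qquad c_\lambda\ne0,\quad E\subset\{\operatorname{Re}\lambda>0\},\tag{2}$$

where $E$ has finitely many points in each half-plane $\operatorname{Re}\lambda\le t$. Put

$$\Phi=(\varphi,\Delta\varphi,\ldots,\Delta^n\varphi),\qquad F_j=F'_{y_j}(x,\Phi).$$

We say that $\varphi$ *converges* if, for some $C_*,r>0$,

$$|\operatorname{Im}\lambda|\le C_*\operatorname{Re}\lambda\quad(\lambda\in E),\qquad \sum_{\lambda\in E}|c_\lambda|r^{\operatorname{Re}\lambda}<\infty.\tag{3}$$

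Since $|x^\lambda|\le(|x|e^{C_*|\arg x|})^{\operatorname{Re}\lambda}$, the series then converges absolutely and uniformly in every sector at the origin of finite opening and sufficiently small radius.

For Taylor series, convergence theorems are due to Malgrange [13] for $\delta$, to Zhang [19] and Di Vizio [7] for $\sigma$ with $|q|\ne1$ and $|q|=1$ respectively, and to Bézivin [1] for $\mu$. Their extension to the series (2) is our starting point. Below, $o(x^\nu)$ is a series whose exponents have real parts greater than $\operatorname{Re}\nu$.

**Theorem 1** (Gontsov, Goryuchkina [9, Theorems 5–7]). *Let the series (2) satisfy (1), and let*

$$F_j=A_jx^\nu+o(x^\nu)\tag{4}$$

*with a common $\nu$ for $j=0,\ldots,n$ (only for $j=0$ if $\Delta=\mu$). Then $\varphi$ converges in each of the following cases:*

1. *$\Delta=\delta$ and $A_n\ne0$;*
2. *$\Delta=\sigma$, $A_0A_n\ne0$, and for some $c,\gamma>0$ every root $a$ of $(z-1)L(z)$, where $L(z)=\sum A_jz^j$, satisfies*
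$$|\lambda\ln q-\ln a-2\pi{\rm i}m|>c|\lambda|^{-\gamma}\qquad(\lambda\in\Gamma,\ m\in\mathbb Z),\tag{5}$$
*with $\Gamma\supset E$ the finitely generated semigroup constructed in* [9, §3]*;*
3. *$\Delta=\mu$ and $A_0\ne0$.*

**The main results** of this paper improve each of these statements.

- For $\delta$, only the real parts of the orders of the $F_j$ need to be compared (Theorem 2, §3).
- For $\sigma$, we drop (4) and the factor $z-1$, allow finitely many resonances, and replace (5) by a Bruno-type condition (Theorems 3 and 3 bis, §4).
- For Taylor series, the resulting condition on $(q,L)$ is necessary and sufficient (Theorem 4, §4.2). It can hold when $q$ itself violates Bruno's condition.
- For $\mu$, no hypothesis is needed (Theorem 5, §5).

The common tools are collected in §2. We do not claim necessity for semigroups with several independent generators.

Bruno's condition [3] is classical in the linearization problem, which corresponds to $L=z-q$. Yoccoz [18] proved its necessity there, and Davie [6] did so for the semistandard map. Related sufficient conditions were found by Pöschel [16] for invariant manifolds of mappings, where the tangential divisors are also restricted, and by Ponce [15] for invariant curves of fibred maps. A version of (5) for polynomial $F$ appeared in [10]. The recent work [11] concerns series with logarithms, which we do not treat.

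## 2. General properties of formal solutions

### 2.1. A recurrence for the homogeneous parts

Let $w(\lambda)=\operatorname{Re}\lambda+\varepsilon\operatorname{Im}\lambda$, where $\varepsilon\in\mathbb R$ is such that $\frac12\operatorname{Re}\lambda\le w(\lambda)\le2\operatorname{Re}\lambda$ on $E$. Outside §4 we use only $\varepsilon=0$. We call $w(\lambda)$ the *level* of $x^\lambda$. The finite sum of the terms of level $s$ in a series $f$ is denoted by $[f]_s$. We write $\varphi_{\le t}=\sum_{s\le t}[\varphi]_s$, and $\Phi_{\le t}$ for the tuple of the $\Delta^j(\varphi_{\le t})$.

Let $J=\{0,\ldots,n\}$ for $\delta$ and $\sigma$, and $J=\{0\}$ for $\mu$. Throughout §2 assume that $F_j\ne0$ for some $j\in J$. Let $v\ge0$ be the least level occurring in the $F_j$, $j\in J$. Choose $\kappa>0$ so that these series have no levels in $(v,v+\kappa)$, and put

$$\mathcal L_0=\sum_{j\in J}[F_j]_v\Delta^j.$$

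**Lemma 1.** *For $s\ge v+2\kappa$,*

$$\mathcal L_0[\varphi]_s=-[F(x,\Phi_{\le s-\kappa})]_{s+v}.\tag{6}$$

*Proof.* Put $\psi=\varphi-\varphi_{\le s-\kappa}$. By Taylor's formula at $\Phi$, the series $F(x,\Phi_{\le s-\kappa})$ equals $-\sum_jF_j\Delta^j\psi$ plus terms at least quadratic in the $\Delta^j\psi$. The latter have levels greater than $2(s-\kappa)\ge s+v$. So do the series $\mu^j\psi$ with $j\ge1$. For $j\in J$, the series $(F_j-[F_j]_v)\Delta^j\psi$ also has levels greater than $s+v$. Taking the part of level $s+v$ gives (6). ∎

### 2.2. The location of the power exponents

**Lemma 2.** *There is $C_*$ such that $|\operatorname{Im}\lambda|\le C_*\operatorname{Re}\lambda$ on $E$.*

*Proof.* Take $w=\operatorname{Re}$. We bound $\operatorname{Im}\lambda$ from above; the lower bound is symmetric. Write $\mathcal L_0=\sum x^{\nu'}L_{\nu'}(\Delta)$ with nonzero polynomials $L_{\nu'}$, and let $\nu$ be the exponent in this sum with the greatest imaginary part.

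Call $\lambda$ *exceptional* if $L_\nu(\Delta)x^\lambda=0$. There are no such $\lambda$ for $\mu$ and finitely many for $\delta$. For $\sigma$ they lie on finitely many straight lines. Hence we can choose $N>v+2\kappa$ and $C_0>0$ so that $\operatorname{Im}\lambda\le C_0\operatorname{Re}\lambda$ whenever $\lambda\in E$ is exceptional or has level at most $N$. Choose $\kappa_1\in(0,\kappa]$ so that $\varphi$ has no levels in $(N,N+\kappa_1)$, and put

$$C=C_0+\frac{|\nu|+C_0(v+N)}{\kappa_1}.$$

We prove by induction on the level $s>N$ that $\operatorname{Im}\lambda\le C(s-N)$ for the exponents $\lambda\in E$ of level $s$. It suffices to consider the one with the greatest imaginary part. If it is exceptional, then $\operatorname{Im}\lambda\le C_0s\le C(s-N)$.

Otherwise $x^{\lambda+\nu}$ occurs on the left of (6). Every exponent on the right is a nonnegative integer plus a sum of exponents of $\varphi_{\le s-\kappa}$, with repetitions allowed. Thus

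$$\lambda+\nu=\lambda_0+\lambda_1+\ldots+\lambda_p,$$

where $\operatorname{Re}\lambda_0\ge0$, $\operatorname{Im}\lambda_0\le C_0\operatorname{Re}\lambda_0$, and $\lambda_1,\ldots,\lambda_p\in E$ have levels $s_i\in(N,s-\kappa]$. Put

$$d=(s-N)-\sum_{i=1}^p(s_i-N)=\operatorname{Re}\lambda_0-v+(p-1)N.$$

Then $d\ge\kappa_1$: use the first expression for $p=0,1$ and the second for $p\ge2$. Also $\operatorname{Re}\lambda_0\le d+v+N$. Therefore

$$\operatorname{Im}\lambda\le|\nu|+C_0(d+v+N)+C(s-N-d)\le C(s-N).\qquad∎$$

### 2.3. Majorants

**Lemma 3.** *Let $b_s\ge0$ be indexed by a set of positive numbers that has finitely many points in each bounded interval, and put $B_u(t)=\sum_{s\le u}b_st^s$. Let $H(t,y)$ be a convergent power series with nonnegative coefficients, and let $k\ge0$. Suppose that, for all large $s$, the number $b_s$ is at most the coefficient of $t^{s+v}$ in*

$$H\Bigl(t,\sum_{j=0}^kB_{s-\kappa}(t^{\ell^j})\Bigr).$$

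*Then $\sum b_sr^s<\infty$ for some $r>0$.*

*Proof.* Choose $N>v+\kappa$ so that the hypothesis holds for $s>N$. Decreasing $\kappa$ preserves the hypothesis, so we may assume that no index lies in $(N,N+\kappa)$. For $u\ge N$ put $U_u=B_u-B_N$ and $V_u(t)=\sum_{j=1}^kU_u(t^{\ell^j})$. The expansion

$$H\Bigl(t,\sum_{j=0}^kB_N(t^{\ell^j})+y\Bigr)=\sum_{p\ge0}H_p(t)y^p$$

converges for small $t,y>0$.

Multiply the assumed inequalities by $r^{s+v}$ and sum over $N<s\le u+\kappa$. Only the terms of $H_0$ with exponents at least $N+v+\kappa$ contribute. In $H_1U_{s-\kappa}$, only the terms of $H_1$ with exponents at least $v+\kappa$ contribute. Hence, when $r$ and $U_u(r)+V_u(r)$ are small,

$$r^vU_{u+\kappa}(r)\le C\bigl(r^{N+v+\kappa}+r^{v+\kappa}U_u(r)+V_u(r)+(U_u(r)+V_u(r))^2\bigr),$$

with $C$ independent of $u$ and $r$.

Suppose that $U_u(r)\le r^N$. The exponents of $U_u$ exceed $N$, so $V_u(r)\le kr^NU_u(r)\le kr^{2N}$. The last inequality gives $U_{u+\kappa}(r)\le C'r^{N+\kappa}\le r^N$, provided $r$ is small, independently of $u$. Starting from $U_N=0$, we obtain $U_u(r)\le r^N$ for all $u$. ∎

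We shall take for $H$ a constant multiple of $\widehat F(t,y)$. This is the series obtained from $F$ by replacing its coefficients by their absolute values, $x$ by $t$, and every $y_j$ by $y$.

In §§3 and 5 we also use, for $R>0$, the norm on finite sums

$$\Bigl\|\sum f_\lambda x^\lambda\Bigr\|_R=\sum|f_\lambda|e^{R(\operatorname{Im}\lambda-C_*\operatorname{Re}\lambda)}.$$

It is submultiplicative, and multiplicative when one factor is a monomial. For $\lambda\in E\cup\{1\}$ we have $e^{-2RC_*\operatorname{Re}\lambda}\le\|x^\lambda\|_R\le1$. Thus $\varphi$ converges as soon as $\sum_s\|[\varphi]_s\|_Rr^s<\infty$ for some $r>0$.

Let $A\ne0$ be a finite sum whose exponents have the same real part. For large $R$, its term with the greatest imaginary part of the exponent has a larger norm than all its other terms together. For such $R$ the triangle inequality gives $c>0$ with

$$\|Af\|_R\ge c\|f\|_R\quad\text{for all finite sums }f.\tag{7}$$

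## 3. Convergence of a generalized power series solution of a differential equation

Let $\operatorname{val}f$ be the least real part of an exponent of $f$, with $\operatorname{val}0=\infty$.

**Theorem 2.** *Let the series (2) satisfy (1) with $\Delta=\delta$. If $F_n\ne0$ and $\operatorname{val}F_j\ge\operatorname{val}F_n$ for all $j$, then $\varphi$ converges.*

For polynomial $F$, convergence is stated in [8] under a stronger, lexicographic comparison of the orders, which also involves their imaginary parts.

*Proof.* Here $[F_n]_v\ne0$. Choose $R$ so that (7) holds for $A=[F_n]_v$, and put $b_s=\max_{j\le n}\|\delta^j[\varphi]_s\|_R$. For $s\ge1$ we have $\|\delta^j[\varphi]_s\|_R\le s^{j-n}\|\delta^n[\varphi]_s\|_R$. Hence, for large $s$,

$$\|\mathcal L_0[\varphi]_s\|_R\ge\Bigl(c-\frac1s\sum_{j<n}\|[F_j]_v\|_R\Bigr)b_s\ge\frac c2b_s.$$

By (6), the hypothesis of Lemma 3 holds with $k=0$ and $H=2\widehat F/c$. Lemmas 2 and 3 give the result. ∎

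## 4. Convergence of a generalized power series solution of a $q$-difference equation

Let $\Delta=\sigma$, and suppose that not all $F_j$ vanish. Let $S$ be the set of exponents occurring in $F_0,\ldots,F_n$. Among the elements of $S$ with the least real part, let $\nu$ be the one with the greatest or the one with the least imaginary part. Either choice is allowed.

Let $A_j$ be the coefficient of $x^\nu$ in $F_j$. We call $L(z)=\sum A_jz^j$ the *characteristic polynomial*. Under (4) it is the polynomial of Theorem 1. Let $\Sigma$ be the additive semigroup, possibly empty, generated by the differences $\nu'-\nu$ with $\nu'\in S\setminus\{\nu\}$.

**Definition.** For $X\subset\mathbb C$ and $a\ne0$, put

$$\omega_{X,a}(t)=\inf\bigl(\{1\}\cup\{|q^\lambda/a-1|:\ \lambda\in X,\ |\lambda|\le t,\ q^\lambda\ne a\}\bigr).$$

*Condition $\mathcal B(X,a)$* means that $q^\lambda=a$ for only finitely many $\lambda\in X$ and

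$$\sum_{k\ge0}2^{-k}\ln\frac1{\omega_{X,a}(2^k)}<\infty.$$

This condition passes to subsets of $X$ and is unaffected by adding finitely many points. We shall also assume that

$$\Bigl(A_0\ne0\ \text{ or }\ \inf_{\lambda\in E}|q^\lambda|>0\Bigr)\quad\text{and}\quad\Bigl(A_n\ne0\ \text{ or }\ \sup_{\lambda\in E}|q^\lambda|<\infty\Bigr).\tag{8}$$

**Theorem 3.** *Let the series (2) satisfy (1) with $\Delta=\sigma$, and let (8) hold. Let $\Gamma$ be a finitely generated additive semigroup containing $E$ and $\Sigma$. If $\mathcal B(\Gamma,a)$ holds for every nonzero root $a$ of $L$, then $\varphi$ converges.*

We deduce it from a more precise statement.

**Theorem 3 bis.** *Let the series (2) satisfy (1) with $\Delta=\sigma$, and let (8) hold. Then $\varphi$ converges in each of the following cases:*

a) *$\mathcal B(\Sigma,1)$ holds, and $\mathcal B(E,a)$ holds for every nonzero root $a$ of $L$;*

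b) *$E\subset\mathbb N\rho$ for some $\rho\in\mathbb C$, and $\mathcal B(\mathbb N\rho,a)$ holds for every nonzero root $a$ of $L$.*

**Remark 1.** Theorem 3 contains Theorems 6 and 6 bis of [9]. In that paper a substitution $y=\varphi_N+x^{\lambda_N}u$ turns $x^{-\lambda_N-\nu}F$ into $L(q^{\lambda_N}\sigma)u-M(x,u,\ldots,\sigma^nu)$, where the solution $u$ and the coefficients of $M$ have exponents in $\Gamma$. Differentiating with respect to $\sigma^ju$ shows that $x^{-\nu}F_j-A_j$ has exponents in $\Gamma$. Hence $\Sigma\subset\Gamma$.

Next, (5) gives $\ln(1/\omega_{\Gamma,a}(2^k))=O(k)$. In each case of [9, Theorem 6 bis], condition (8) holds, and the nonzero roots left unrestricted there stay away from $q^\lambda$ for large $\lambda\in\Gamma$.

*Proof of Theorems 3 and 3 bis.* We may assume that $E$ is infinite. In steps 1–4 we work under the hypotheses of Theorem 3 bis.

*1. The choice of levels.* By Lemma 2, both $E$ and $S$ lie in the angle $|\operatorname{Im}\lambda|\le C_*\operatorname{Re}\lambda$. The real parts of the elements of $S$ form a discrete set. So for small $\varepsilon$ of the appropriate sign, the function $w=\operatorname{Re}+\varepsilon\operatorname{Im}$ is allowed in §2.1 and attains its minimum on $S$ only at $\nu$. We use this $w$ from now on. Then

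$$v=w(\nu),\qquad\mathcal L_0=x^\nu L(\sigma).$$

Each generator $\gamma$ of $\Sigma$ satisfies $w(\gamma)\ge\kappa$ and $|\gamma|\le C(w(\gamma)+2v)$. Thus $|\gamma|=O(w(\gamma))$ on $\Sigma$.

Take a large $N\ge2v+2\kappa$ such that $L(q^\lambda)\ne0$ on $E_*=\{\lambda\in E:w(\lambda)>N\}$. Define the *size* of $\lambda$ as $h(\lambda)=w(\lambda)-v$. For some $c_0>0$,

$$h(\lambda)\ge w(\lambda)/2\ge2c_0|\lambda|\quad(\lambda\in E_*),\qquad w(\gamma)\ge c_0|\gamma|\quad(\gamma\in\Sigma).\tag{9}$$

*2. The recurrence for $c_\lambda$.* Let $\lambda\in E_*$ and $s=w(\lambda)$. By (6), the number $-L(q^\lambda)c_\lambda$ is the sum of the products

$$f\prod_{i=1}^pq^{j_i\lambda_i}c_{\lambda_i}.\tag{10}$$

Here $fx^ky_{j_1}\cdots y_{j_p}$ runs over the monomials of $F$, and $(\lambda_1,\ldots,\lambda_p)$ runs over the tuples in $E^p$ with $w(\lambda_i)\le s-\kappa$ and $k+\sum\lambda_i=\lambda+\nu$.

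A tuple has at most one entry $\lambda'$ with $w(\lambda')>(s+v)/2$, that is, with $h(\lambda')>h(\lambda)/2$. If it has one, the restriction on the levels of the other entries holds automatically. The products containing a given such $\lambda'$ therefore add up to

$$c_{\lambda'}\sum_jq^{j\lambda'}\cdot\bigl(\text{coefficient of }x^{\lambda+\nu-\lambda'}\text{ in }F_j\bigr).$$

This is zero unless $\lambda-\lambda'\in\Sigma$. We discard all groups with $\lambda-\lambda'\notin\Sigma$.

Call a finite, possibly empty, family of elements $\lambda_i\in E_*$ *admissible for $\lambda$* if

$$\sum_ih(\lambda_i)\le h(\lambda),\quad\text{and for each }i\text{ either }h(\lambda_i)\le h(\lambda)/2\text{ or }\lambda-\lambda_i\in\Sigma.\tag{11}$$

In each remaining product (10), the entries belonging to $E_*$ form an admissible family. The first inequality in (11) follows from $w(\lambda_i)\le s-\kappa$ if there is one such entry, and from $\sum w(\lambda_i)\le s+v$ if there are at least two.

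*3. The small divisors.* As in Siegel's method [17], we separate the divisors from the rest of the recurrence. Put

$$\theta_\lambda=\prod_a\max\bigl(1,|q^\lambda/a-1|^{-1}\bigr),$$

where $a$ runs over the nonzero roots of $L$ with multiplicities. For $a\ne0$ we have $\max(1,|z|)/|z-a|\le C_a\max(1,|z/a-1|^{-1})$. Factoring $L$, and using (8) if $L(0)=0$ or $\deg L<n$, we obtain

$$\max(1,|q^\lambda|)^n\le K\theta_\lambda|L(q^\lambda)|\qquad(\lambda\in E_*).\tag{12}$$

An *admissible tree* is a finite rooted tree, with vertices labelled by elements of $E_*$, in which the children of each vertex form an admissible family for it. All sizes exceed $2\kappa$, and the size drops by at least $\kappa$ along each edge. Hence there are finitely many admissible trees with a given root $\lambda$.

Let $D_\lambda$ be the maximum, over these trees, of the product of the numbers $\theta$ at all vertices. Put $D_\lambda=1$ for $\lambda\in E\setminus E_*$. Then $D_\lambda\ge\theta_\lambda\prod_iD_{\lambda_i}$ for each remaining product (10).

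**Lemma 4.** *In cases* a) *and* b)*, for $N$ large enough, $\ln D_\lambda=O(h(\lambda))$ on $E_*$.*

The proof is given in §4.1.

*4. Convergence.* Put $\tilde c_\lambda=\max(1,|q^\lambda|)^n|c_\lambda|/D_\lambda$. By steps 2 and 3,

$$\tilde c_\lambda\le K\sum|f|\prod_i\tilde c_{\lambda_i}\qquad(\lambda\in E_*),$$

where the sum may now be extended over all the monomials and tuples of (10). Hence the numbers $b_s=\sum_{w(\lambda)=s}\tilde c_\lambda$ satisfy Lemma 3 with $k=0$ and $H=K\widehat F$. Together with Lemma 4 this gives (3), which proves Theorem 3 bis.

*5. Removal of the factor $z-1$.* Now assume the hypotheses of Theorem 3.

If $E\subset\mathbb Q$, the group generated by $E$ is a finitely generated subgroup of $\mathbb Q$, so it equals $\mathbb Z\rho$ with $\rho>0$. The semigroup generated by $E$ contains all large multiples of $\rho$. Thus $\mathbb N\rho\setminus\Gamma$ is finite, and case b) applies.

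Otherwise choose a $\mathbb Q$-linear map $\chi:\mathbb C\to\mathbb C$ with $\chi(1)=0$ that does not vanish identically on $E$. The rule $\partial x^\lambda=\chi(\lambda)x^\lambda$ defines a derivation that commutes with $\sigma$ and annihilates $x$. (Cano and Fortuny Ayuso [4] use such derivations in the same way for real exponents.) Applying it to $F(x,\Phi)=0$ gives

$$\sum_jF_j\sigma^j\partial\varphi=0,\qquad\partial\varphi\ne0.$$

The part of least level shows that $a=q^{\lambda_*}$ is a root of $L$ for some $\lambda_*\in E$. Since $\lambda_*+\Sigma\subset\Gamma$ and $q^{\lambda_*+\gamma}/a=q^\gamma$, condition $\mathcal B(\Gamma,a)$ implies $\mathcal B(\Sigma,1)$. So case a) applies. ∎

**Remark 2.** Step 5 shows that a resonance $L(q^\lambda)=0$, $\lambda\in E$, is always present when $E\not\subset\mathbb Q$. This is why condition $\mathcal B$ allows finitely many of them.

### 4.1. Proof of Lemma 4

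Fix a nonzero root $a$ of $L$ and an admissible tree whose root has size $h$. Let $\mathcal N(\eta)$ be the number of vertices whose label $\lambda$ satisfies $|q^\lambda/a-1|<\eta$. The contribution of $a$ to the logarithm of the product of the numbers $\theta$ is

$$\int_0^1\mathcal N(\eta)\,\frac{d\eta}\eta.\tag{13}$$

We must bound this by $O(h)$, uniformly over all trees.

*1. A counting estimate.* The following is a variant of Bruno's counting lemma [3].

(∗) *Mark some vertices, each of size at least $2T$. Suppose that every descending path along which the sizes differ by less than $T$ contains at most $M$ marked vertices. Then at most $Mh/T$ vertices are marked.*

By (11), pairwise incomparable vertices in the subtree of a vertex $u$ have total size at most $h(u)$. We show by induction that the subtree of a marked vertex $u$ contains at most $M(h(u)/T-1)$ marked vertices.

Those of size greater than $h(u)-T\ge h(u)/2$ lie on one path, so there are at most $M$ of them. Let $u_1,\ldots,u_p$ be the topmost of the others. The total number is at most

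$$M\Bigl(1-p+\frac1T\sum_{i=1}^ph(u_i)\Bigr).$$

This gives the required bound: use $h(u)\ge2T$ if $p=0$, use $h(u_1)\le h(u)-T$ if $p=1$, and use $\sum h(u_i)\le h(u)$ if $p\ge2$. Summing over the topmost marked vertices of the whole tree proves (∗).

Marking all vertices, with $T=\kappa$ and $M=1$, gives $\mathcal N(\eta)\le h/\kappa$. So only small $\eta$ matter in (13).

*2. Case* a). Put $\eta_k=\frac14\min(\omega_{E,a}(2^k),\omega_{\Sigma,1}(2^k))$. Let $\eta\le\eta_k$, mark the vertices counted by $\mathcal N(\eta)$, and put $T=c_02^k$. A marked label has modulus greater than $2^k$, so by (9) its size is at least $2T$.

Suppose that a marked vertex $\lambda''$ lies below a marked vertex $\lambda'$ and that their sizes differ by less than $T$. Then $h(\lambda'')>h(\lambda')/2$, so the second alternative in (11) holds on every edge between them. Hence $\gamma=\lambda'-\lambda''\in\Sigma$, and $|\gamma|<2^k$ by (9). Also $q^\gamma\ne1$, since otherwise the multiples of $\gamma$ would violate $\mathcal B(\Sigma,1)$. But

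$$|q^\gamma-1|\le\frac{2\eta}{1-\eta}<\omega_{\Sigma,1}(2^k),$$

a contradiction. Thus (∗) applies with $M=1$ and gives $\mathcal N(\eta)\le h/(c_02^k)$. In particular, $\mathcal N(\eta)=0$ for $\eta\le\inf_k\eta_k$. Therefore

$$\int_0^{\eta_0}\mathcal N(\eta)\frac{d\eta}\eta\le\frac h{c_0}\sum_k2^{-k}\ln\frac{\eta_k}{\eta_{k+1}}=O(h).$$

*3. Case* b)*: preparation.* Put $Q=q^\rho$. If $|Q|\ne1$, or $|a|\ne1$, or $Q$ is a root of unity, then $\mathcal N(\eta)=0$ for small $\eta$.

In the remaining case $Q=e^{2\pi{\rm i}\alpha}$ with $\alpha$ irrational. Choose $m_*\ge0$ such that $Q^m\ne a$ for $m>m_*$, and write $aQ^{-m_*}=e^{2\pi{\rm i}\beta}$. For large $N$, every label has the form $(m_*+m)\rho$ with $m\ge1$. Put

$$d_m=\operatorname{dist}(m\alpha-\beta,\mathbb Z)>0,\qquad Z_\eta=\{m\ge1:d_m<\eta\},\qquad\tau(\eta)=\min Z_\eta.$$

We have $4d_m\le|Q^{m_*+m}/a-1|\le2\pi d_m$. Also $\tau(\eta)>2^k$ for $\eta\le\min_{m\le2^k}d_m$. Hence $\mathcal B(\mathbb N\rho,a)$ implies

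$$\int_0^1\frac{d\eta}{\eta\,\tau(\eta)}<\infty.\tag{14}$$

Suppose that $\min Z_\eta\ge T_0$ and that every interval of length less than $T_0$ contains at most $M$ points of $Z_\eta$. Then (9) and (∗), with $T=w(\rho)T_0/4$, give

$$\mathcal N(\eta)\le C_1hM/T_0,\qquad C_1=4/w(\rho).\tag{15}$$

Let $n_1<n_2<\ldots$ be the denominators of the convergents of $\alpha$, and let $\zeta_k=\operatorname{dist}(n_k\alpha,\mathbb Z)$. We use the following standard facts [12]:

$$\zeta_k\downarrow0,\qquad\zeta_k>\frac1{2n_{k+1}},\qquad\operatorname{dist}(j\alpha,\mathbb Z)\ge\zeta_k\ \ (0<j<n_{k+1}),\qquad\sum_k\frac1{n_k}<\infty.$$

*4. Case* b)*: the estimate.* For small $\eta$, define $k$ by $\zeta_k<2\eta\le\zeta_{k-1}$, and put $\xi_k=\min_{1\le m\le n_k}d_m$.

Suppose first that $\xi_k<2\eta$, so that $\tau(2\eta)\le n_k$. Distinct $m,m'\in Z_\eta$ satisfy $\operatorname{dist}((m-m')\alpha,\mathbb Z)<\zeta_{k-1}$, hence $|m-m'|\ge n_k$. So (15) applies with $M=1$ and $T_0=\tau(2\eta)$. By (14), all such $\eta$ together contribute $O(h)$ to (13).

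Suppose now that $2\eta\le\xi_k$. Write $m\in Z_\eta$ as $m'+jn_k$ with $1\le m'\le n_k$. From $\eta>d_m\ge\xi_k-j\zeta_k$ we get $j\ge\xi_k/(2\zeta_k)$. Therefore

$$\min Z_\eta\ge T_0:=\frac{\min(1,n_k\xi_k)}{2\zeta_k},\qquad T_0<n_{k+1}.$$

As $m$ runs over the points of $Z_\eta$ in an interval of length less than $T_0$, the points $m\alpha$ modulo $1$ are $\zeta_k$-separated and lie in an arc of length $2\eta$. Their number is at most $2\eta/\zeta_k+1\le4\eta/\zeta_k$. So (15) gives

$$\mathcal N(\eta)\le8C_1h\Bigl(\eta+\frac\eta{n_k\xi_k}\Bigr).$$

Since $\eta\le\xi_k/2$ here, all such $\eta$ together contribute at most $8C_1h\bigl(1+\sum_k1/(2n_k)\bigr)=O(h)$ to (13). ∎

### 4.2. Necessity of the conditions for Taylor series

**Theorem 4.** *Fix $q$, $n$ and a nonzero polynomial $L(z)=A_nz^n+\ldots+A_0$. The following are equivalent.*

i) *Every $\varphi\in x\mathbb C[[x]]$ that satisfies an equation (1) with $\Delta=\sigma$ and characteristic polynomial $L$ converges.*

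ii) *One of the following holds: $|q|>1$ and $A_n\ne0$; or $|q|<1$ and $A_0\ne0$; or $|q|=1$ and every nonzero root $a$ of $L$ satisfies $\mathcal B(\mathbb N,a)$.*

The new case is $|q|=1$. A perturbation in the manner of Cremer [5] exhibits the effect of one small divisor. To make these effects add up, we use an auxiliary polynomial and a determinant of Taylor coefficients, tools familiar from transcendence theory (compare [2]). The use of polynomial dependence on parameters goes back to Ilyashenko and Pérez-Marco; see [14].

*Proof.* The implication ii) ⇒ i) is Theorem 3 bis, case b), with $\rho=1$. Suppose that ii) fails.

If $q$ is a root of unity, then some root $a$ equals $q^m$ for infinitely many $m$. The divergent series $\sum_{q^m=a}m!\,x^m$ solves $L(\sigma)y=0$.

Otherwise choose $m_0\ge1$ such that $L(q^m)\ne0$ for $m\ge m_0$. If $|q|\ne1$, consider $L(\sigma)y=x^{m_0}(1+\sigma^jy)$, with $j=n$ for $|q|>1$ and $j=0$ for $|q|<1$. It has a solution supported on the multiples $m$ of $m_0$, with $|c_{m+m_0}/c_m|=|q^{jm}/L(q^{m+m_0})|\to\infty$. This solution diverges.

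It remains to treat $q=e^{2\pi{\rm i}\alpha}$ with $\alpha$ irrational and a root $a$ violating $\mathcal B(\mathbb N,a)$. Necessarily $a=e^{2\pi{\rm i}\beta}$ with $\beta$ real. Put

$$d_m=\operatorname{dist}(m\alpha-\beta,\mathbb Z),\qquad b(m)=\frac1m\ln\frac1{|L(q^m)|}\qquad(m\ge m_0).$$

*1. A sparse sequence of small divisors.* We claim that there are integers $m_1<m_2<\ldots$, with $m_1$ as large as we wish, such that

$$m_{k+1}\ge m_k^4,\qquad b(m_k)\ge0,\qquad\sum_kb(m_k)=\infty.\tag{16}$$

Let $N_0=m_0+1$ and $N_{i+1}=N_i^4$. Put $I_i=[N_i,N_{i+1})\cap\mathbb Z$ and $B_i=\max_{m\in I_i}m^{-1}\ln(1/d_m)$. Within $I_i$, put $p_1=N_i$, and let $p_{l+1}$ be the first integer after $p_l$, if any, with $d_{p_{l+1}}<d_{p_l}/(2N_{i+1})$.

This sequence has at most three terms. Otherwise choose $t_l\equiv p_l\alpha-\beta\pmod1$ with $|t_l|=d_{p_l}$. The number

$$(p_4-p_3)t_2-(p_4-p_2)t_3+(p_3-p_2)t_4$$

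is an integer. Its first term has modulus between $d_{p_2}$ and $1/4$, and the other two have total modulus less than $d_{p_2}$. This is impossible.

For $m\in I_i$, the last $p_l\le m$ satisfies $\ln(1/d_m)\le\ln(2N_{i+1})+B_ip_l$. Since $\sum_{2^k\ge p}2^{-k}\le2/p$, it follows that

$$\sum_{2^k\ge N_i}2^{-k}\max_{m\in I_i,\ m\le2^k}\ln\frac1{d_m}\le6B_i+\frac{6\ln(2N_{i+1})}{N_i}.$$

The failure of $\mathcal B(\mathbb N,a)$ therefore gives $\sum B_i=\infty$. The sum diverges over the even or over the odd $i$. In those blocks take the integers where the maxima $B_i$ are attained. Since $|L(q^m)|=O(d_m)$, we obtain (16) after discarding the terms with $b<0$ and finitely many initial terms.

*2. A uniform bound.* Let $\mathcal A$ be the Banach algebra of series $f=\sum f_{kp}x^ky^p$ with $\|f\|=\sum|f_{kp}|<\infty$. For $f\in\mathcal A$, the equation

$$L(\sigma)y=x^{m_0}f(x,y)\tag{17}$$

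has a unique formal solution $\varphi_f=\sum_{i\ge m_0}c_i(f)x^i$, and its characteristic polynomial is $L$. By induction, $c_i(f)$ is a polynomial of degree at most $i$ in finitely many coefficients of $f$.

We show that the set of $f$ with convergent $\varphi_f$ is meagre in $\mathcal A$. By Baire's theorem, this disproves i).

Suppose it is not meagre. Then one of the closed sets $\{f:|c_i(f)|\le K^i\text{ for all }i\}$, $K\in\mathbb N$, contains a ball. A polynomial of degree at most $i$ that is bounded by $K^i$ on a disc $|z|\le r\le1$ is bounded by $(K/r)^i$ on the unit disc. Applying this on the complex lines through the centre of the ball, we find $C\ge2$ such that

$$|c_i(f)|\le C^i\quad\text{for all }i\text{ and all }\|f\|\le1.\tag{18}$$

*3. Test polynomials.* A *test* for $f$ of *order* $j\ge1$ and *rate* $\gamma\ge0$ is a polynomial $G(x,y)$ such that

$$\|G\|\le1,\qquad G(x,\varphi_f)=gx^j+O(x^{j+1}),\qquad|g|\ge e^{\gamma j}.$$

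The polynomial $G=x$ is always a test of order $1$ and rate $0$. Steps 4 and 5 prove the following, with $C_2$ and the threshold for $m$ depending only on $C$ and $m_0$.

(∗∗) *Let $m$ be large and $b(m)\ge0$. Let a polynomial $f$ with $\|f\|\le1-1/m$ have a test of order $j\le\sqrt m$ and rate $\gamma$. Then $\gamma\le C_2$. Moreover, some polynomial $\tilde f$ with $\|\tilde f-f\|\le1/m$ has a test of order at most $m^2$ and rate at least $\gamma+b(m)-C_2/\sqrt m$.*

Starting from $f=0$ and $G=x$, apply (∗∗) with $m=m_1,m_2,\ldots$ in turn. This is possible because $\sum1/m_k\le1$ and $m_k^2\le\sqrt{m_{k+1}}$. The rates remain at most $C_2$, yet by (16) they tend to infinity. This contradiction proves the theorem.

*4. The perturbation.* Write $m-m_0=Rj+r$ with integers $R$ and $0\le r<j$. Put

$$f_t=f+tx^rG^R,\qquad M=m-j,\qquad T=g^R/L(q^m).$$

We look for $\varphi_{f_t}$ in the form $\varphi_f+x^jU$. We have

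$$G(x,\varphi_f+x^jU)=x^j\widetilde G(x,U),\qquad f(x,\varphi_f+x^jU)-f(x,\varphi_f)=x^jUf^*(x,U),$$

where $\widetilde G,f^*\in\mathbb C[[x]][U]$ and $\widetilde G(0,0)=g$. With $z=tx^M$, equation (17) for $f_t$ becomes

$$L(q^j\sigma)U=x^{m_0}Uf^*(x,U)+z\widetilde G(x,U)^R.$$

The operator on the left multiplies $x^iz^p$ by $L(q^{j+i+Mp})$, which is nonzero for $p\ge1$. Recursion on the total degree gives a solution $U\in z\mathbb C[[x,z]]$, with $U(0,z)=Tz+O(z^2)$. By uniqueness,

$$\varphi_{f_t}=\varphi_f+x^jU(x,tx^M).\tag{19}$$

In particular, $c_m(f_t)-c_m(f)=tT$. Taking $|t|=1/m$ in (18), we see that $W=m^{-1}\ln(|T|/m)$ satisfies

$$\ln(2C)\ge W\ge\gamma\Bigl(1-\frac{m_0+j}m\Bigr)+b(m)-\frac{\ln m}m.$$

For large $m$ it follows that $\gamma$ and $|W|$ are bounded by a constant depending only on $C$, and that

$$W\ge\gamma+b(m)-O(m^{-1/2}).\tag{20}$$

*5. The new test.* Let $\psi$ be the Taylor polynomial of $\varphi_f$ of degree $j$. By (18), $\|y-\psi\|\le C^{j+1}$. By (19),

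$$x^{-j}(\varphi_{f_t}-\psi)=Y(x,tx^M),\qquad Y\in\mathbb C[[x,z]],\quad Y(0,z)=Tz+O(z^2).$$

Put $N=Mm$. Let $X(t)$ be the $N\times N$ matrix whose columns consist of the coefficients of $1,x,\ldots,x^{N-1}$ in the series

$$x^iY(x,tx^M)^p,\qquad0\le i<M,\quad0\le p<m.$$

Index the row of $x^{i'+Mp'}$ by $(i',p')$, where $0\le i'<M$ and $0\le p'<m$. Its entries are polynomials in $t$ of degree at most $p'$. In column $(i,p)$, the coefficient of $t^{p'}$ is the coefficient of $x^{i'}z^{p'}$ in $x^iY(x,z)^p$. This is zero if $i'<i$, or if $i'=i$ and $p'<p$. It equals $T^p$ if $(i',p')=(i,p)$.

These top coefficients thus form a triangular matrix in the lexicographic order. Hence the leading term of $\det X(t)$ is $\pm(Tt)^{N(m-1)/2}$. By Cauchy's inequality, there is $t$ with $|t|=1/m$ such that

$$\ln|\det X(t)|\ge\tfrac12N(m-1)mW.$$

Fix this $t$ and put $\tilde f=f_t$.

Multiply $X(t)$ on the right by a unitary matrix so that it becomes lower triangular. The columns of the unitary matrix give polynomials $P_l(x,Y)$, $0\le l<N$, of degree less than $m$ in $Y$, with

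$$\|P_l\|\le\sqrt N,\qquad P_l\bigl(x,Y(x,tx^M)\bigr)=g_lx^l+O(x^{l+1}),\qquad\prod_l|g_l|=|\det X(t)|.$$

The polynomials

$$G_l(x,y)=N^{-1/2}C^{-(j+1)m}x^{jm}P_l\Bigl(x,\frac{y-\psi(x)}{x^j}\Bigr)$$

have norm at most $1$. The series $G_l(x,\varphi_{\tilde f})$ begins with $g_l'x^{l+jm}$, where $g_l'=N^{-1/2}C^{-(j+1)m}g_l$ and $1\le l+jm<m^2$. Finally,

$$\max_l\frac{\ln|g_l'|}{l+jm}\ge\frac{\sum_l\ln|g_l'|}{\sum_l(l+jm)}\ge\frac{(m-1)mW-\ln N-2(j+1)m\ln C}{m^2+jm-1}\ge W-O(m^{-1/2}).$$

By (20), one of the $G_l$ is the test required in (∗∗). If the maximum is negative, the test $G=x$ serves instead. ∎

### 4.3. Examples

**Example 1.** Let $q\ne1$ be any point of the unit circle. By the Borel–Cantelli lemma, almost every $a$ on the circle satisfies $|q^m-a|\ge m^{-2}$ for all large $m$. For such $a$, Theorem 4 shows that every Taylor series solution of

$$y(qx)=ay(x)+xf(x,y(x)),\qquad y(0)=0,$$

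converges, for every holomorphic $f$. This includes all $q=e^{2\pi{\rm i}\alpha}$ with $\alpha$ a Liouville number, even those that violate Bruno's condition. The factor $z-1$ excludes these $q$ from the theorems of [7, 9].

**Example 2.** Let $q=e^{2\pi{\rm i}\alpha}$ with $\alpha\in(0,1)$ irrational. By [9, Example 3], the equation of Painlevé III type

$$y\,\sigma^2y-(\sigma y)^2-x^2y^4-x^2=0$$

has formal solutions $\varphi=cx^r+\ldots$, where $c\ne0$ and $0<\operatorname{Re}r<1$. Their other exponents lie in $r+\Gamma$, with $\Gamma$ generated by $r$ and $1-r$. Here $\nu=r$, $L=c(z-q^r)^2$ and $\Sigma\subset\Gamma$.

Let $\operatorname{Im}r\ne0$, so that $|q^r|\ne1$. For $\lambda=m_1r+m_2(1-r)$ we have

$$q^\lambda/q^r=q^{m_2}(q^r)^{m_1-m_2-1}.$$

This stays away from $1$ unless $m_1=m_2+1$, when it equals $q^{m_2}$. Hence $\mathcal B(\Gamma,q^r)$ reduces to Bruno's classical condition $\mathcal B(\mathbb N,1)$. By Theorem 3, these solutions converge for every Bruno number $\alpha$.

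## 5. Convergence of a generalized power series solution of a Mahler equation

The next theorem was known for real exponents [9, Corollary 2]. For complex exponents the hypothesis (4) can fail, as [9, Example 6] shows.

**Theorem 5.** *Every series (2) that satisfies an equation (1) with $\Delta=\mu$ converges.*

*Proof. 1. The case $F_0\ne0$.* Lemmas 1 and 2 apply with $\mathcal L_0=[F_0]_v$. Choose $R$ so that (7) holds for $A=[F_0]_v$, and put $b_s=\|[\varphi]_s\|_R$. Since $\|x^\lambda\|_R\le1$ on $E$, the sum $\mu^j[\varphi]_s$ has norm at most $b_s$. Its level is $\ell^js$. By (6) and (7), the hypothesis of Lemma 3 holds with $k=n$ and $H=\widehat F/c$. Hence $\varphi$ converges.

*2. The general case.* We use Malgrange's induction on $n$ [13], as in [9, Corollary 1]. If $\partial_{y_0}^kF(x,\Phi)\ne0$ for some $k\ge1$, take the least such $k$ and apply step 1 to the equation defined by $\partial_{y_0}^{k-1}F$.

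Otherwise Taylor's formula in $y_0$ gives

$$\partial_{y_0}^kF(x,0,\mu\varphi,\ldots,\mu^n\varphi)=0\qquad\text{for all }k\ge0.$$

Since $F\not\equiv0$, one of the functions $\partial_{y_0}^kF(x,0,y_1,\ldots,y_n)$ is not identically zero. For $n=0$ this is a contradiction. For $n\ge1$ it gives a nontrivial equation of order $n-1$ for $\mu\varphi$. By induction $\mu\varphi$ satisfies (3), and hence so does $\varphi$. ∎

## References

1. J.-P. Bézivin, *Sur une classe d'équations fonctionnelles non linéaires*, Funkcial. Ekvac. 37 (1994).
2. J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS 93 (2001).
3. A. D. Bruno, *Analytic form of differential equations*, Trans. Moscow Math. Soc. 25 (1971) and 26 (1972).
4. J. Cano, P. Fortuny Ayuso, *The rational rank of the support of generalized power series solutions of differential and $q$-difference equations*, arXiv:2406.06115.
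5. H. Cremer, *Über die Häufigkeit der Nichtzentren*, Math. Ann. 115 (1938).
6. A. M. Davie, *The critical function for the semistandard map*, Nonlinearity 7 (1994).
7. L. Di Vizio, *An ultrametric version of the Maillet–Malgrange theorem for nonlinear $q$-difference equations*, Proc. Amer. Math. Soc. 136 (2008); arXiv:0709.2464.
8. R. Gontsov, I. Goryuchkina, *On the convergence of generalized power series satisfying an algebraic ODE*, Asymptot. Anal. 93 (2015); arXiv:1407.1330.
9. R. Gontsov, I. Goryuchkina, *Convergence of (generalized) power series solutions of functional equations*, arXiv:2412.00778.
10. R. Gontsov, I. Goryuchkina, A. Lastra, *Small divisors in the problem of the convergence of generalized power series solutions of $q$-difference equations*, arXiv:2209.09365.
11. N. Gaianov, A. Parusnikova, *On convergence of formal Dulac series, satisfying an algebraic $q$-difference equation*, arXiv:2609.31322.
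12. A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
13. B. Malgrange, *Sur le théorème de Maillet*, Asymptot. Anal. 2 (1989).
14. R. Pérez-Marco, *Total convergence or general divergence in small divisors*, Comm. Math. Phys. 223 (2001); arXiv:math/0009029.
15. M. Ponce, *On the persistence of invariant curves for fibered holomorphic transformations*, arXiv:0801.2549.
16. J. Pöschel, *On invariant manifolds of complex analytic mappings near fixed points*, Exposition. Math. 4 (1986).
17. C. L. Siegel, *Iteration of analytic functions*, Ann. of Math. 43 (1942).
18. J.-C. Yoccoz, *Théorème de Siegel, nombres de Bruno et polynômes quadratiques*, Astérisque 231 (1995).
19. C. Zhang, *Sur un théorème du type de Maillet–Malgrange pour les équations $q$-différences-différentielles*, Asymptot. Anal. 17 (1998).
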